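\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm_a}{Theorem A}
\newtheorem*{thm_b}{Theorem B}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\lab}{lab}

\title[Symbolic extensions in higher rank]{Strongly isomorphic symbolic extensions for expansive actions of higher rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{expansive action, small boundary property, symbolic extension, strongly isomorphic, marker property}
\subjclass[2020]{37B10, 37B05, 37A35}

\begin{document}

\begin{abstract}
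We prove that every expansive action of $\Z^d$, and every locally free expansive action of $\R^d$, has the small boundary property and a strongly isomorphic symbolic extension. The same holds for every countable locally virtually nilpotent group. Nothing is assumed about the dimension of the space or about periodic points. For $\R$, the extension is the one by which Gutman and Shi answered a question of Bowen and Walters. The proofs in rank one rest on finite dimensionality, which fails in higher rank. The boundaries we construct are visited at most $n^{d-1+o(1)}$ times by an orbit piece of radius $n$, and the exponent $d-1$ is optimal.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A point of an expansive system is determined by its itinerary through a fine finite cover, so the system is a factor of a subshift (\cite{Red,KR}). This subshift may be far larger than the system, because an orbit which keeps returning to the overlaps of the cover has many itineraries. One would like a coding which is \emph{strongly isomorphic}, that is, one-to-one over a set of full measure for every invariant measure. Such a coding preserves the entropy of each invariant measure, and hence the topological entropy.

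In 1972 Bowen and Walters \cite{BW} coded expansive flows by suspensions over subshifts and asked whether this can be done without raising the entropy. Burguet \cite{Bur} answered the question for $C^2$ flows, and Gutman and Shi \cite{GS} answered it for all flows. Both papers obtain a strongly isomorphic extension, from a flow version of the \emph{small boundary property} of Shub and Weiss \cite{SW}. For a general expansive homeomorphism or flow this property is reached in two steps. First, the space is finite-dimensional, by Ma\~n\'e \cite{Man} and by Keynes and Sears \cite{KS}. Second, the general position method of Kulesza \cite{Kul} and Lindenstrauss \cite{Lin} produces boundaries which every orbit meets finitely often.

In higher rank the first step is false. Expansive $\Z^2$-actions can be infinite-dimensional, and Meyerovitch and Tsukamoto \cite{MT} constructed minimal ones. The known criteria for the small boundary property of $\Z^d$-actions ask for a free action, together with either finite dimension (Szab\'o \cite{Sza}) or zero mean dimension and the marker property (Gutman, Lindenstrauss and Tsukamoto \cite{GLT}). Expansive actions are often far from free: for $d\ge3$, the points fixed by a single nonzero element may form an infinite-dimensional set. Nor can finite entropy stand in for finite dimension. Dranishnikov and Levin \cite{DL} constructed a free isometric $\Z$-action without the marker property (see also \cite{DGL}), and such an action cannot have the small boundary property. Our main theorem says that expansiveness alone is enough.

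\begin{thm_a}
Let $G$ be $\R^d$, or an infinite finitely generated virtually nilpotent group with growth of degree $d$. Every expansive action of $G$ on a compact metric space $X$ (locally free, if $G=\R^d$) has the small boundary property. More precisely, the neighborhoods $U$ in the definition of this property can be chosen so that, for some $C=C(U)$,
\[
\sup_{x\in X}\ \sharp\{g\in G:\ |g|<n,\ gx\in\partial U\}\le n^{d-1}e^{C\sqrt{\log n}}\qquad(n\ge 2).
\]
\end{thm_a}

For $G=\R^d$ the sets $U$ are taken inside cross-sections. The exponent $d-1$ cannot be lowered (Example \ref{ex:sharp}).

For a countable amenable group with the comparison property, Downarowicz and Zhang \cite{DZ1,DZ2} showed that expansive actions have \emph{principal} symbolic extensions. Glasner and Liu \cite{GL} recently proved that every countable amenable group has this property. Those extensions are built with an auxiliary system of tilings, and they are not claimed to be isomorphic. Theorem A gives the stronger conclusion, and it applies to $\R^d$.

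\begin{thm_b}
Let $G$ be $\R^d$, or a countable group whose finitely generated subgroups are virtually nilpotent. Every expansive action of $G$ on a compact metric space (locally free, if $G=\R^d$) has the small boundary property and a strongly isomorphic symbolic extension.
\end{thm_b}

This covers all countable abelian and nilpotent groups. The case $G=\R$ is \cite[Theorem B]{GS}, which we thus obtain without dimension theory. To our knowledge, both theorems are new for $\Z^d$ and for $\R^d$ whenever $d\ge2$.

We give two applications. Free expansive actions of these countable groups have the marker property, and for $\Z^d$ they embed in the shift on $[0,1]^{\Z^d}$ (Corollary \ref{cor:marker}). The standard symbolic cover of an expansive principal algebraic action can be pruned to a strongly isomorphic one (Corollary \ref{cor:alg}). The latter settles parts (b) and (c) of a problem of Lind and Schmidt \cite[Problem 6.6]{LS}.

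\subsection*{Structure of the paper}
Section \ref{sec:prelim} fixes the definitions. Section \ref{sec:sbp} contains the proof of Theorem A, with an overview in Subsection \ref{subsec:statement}. In Section \ref{sec:ext} we construct the symbolic extension, prove Theorem B and give the applications. The Appendix (Section \ref{sec:app}) constructs cross-sections for actions of $\R^d$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
All actions are continuous actions on a compact metric space $(X,\dist)$. Until Section \ref{sec:ext}, the group $G$ is of one of two kinds:
\begin{itemize}
\item[(I)] $G$ is infinite, finitely generated and virtually nilpotent, and $|g|$ is a word length;
\item[(II)] $G=\R^d$, and $|g|$ is the Euclidean norm.
\end{itemize}
Put $B_R=\{g\in G:|g|<R\}$. In case (I), $B_1=\{e\}$. In both cases there is an integer $d\ge1$ such that the Haar measure of $B_R$ is comparable to $R^d$ for $R\ge1$ (see \cite{Bas} for case (I)). We write $G$ multiplicatively, except in arguments that concern only $\R^d$. The letter $C$ stands for a constant which may change from line to line.

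\subsection{Expansive actions}

\begin{df}
An action of a countable group $G$ is \textbf{expansive} if there is $c>0$, an \textbf{expansive constant}, such that $\sup_{g}\dist(gx,gy)\le c$ implies $x=y$.
\end{df}

An action of $\R^d$ is \textbf{locally free} if its stabilizers are discrete. There is then $r_0>0$ such that $gx\ne x$ for all $x\in X$ and $0<|g|\le r_0$. Indeed, if $g_nx_n=x_n$ with $0\neq g_n\to0$, then a limit point of $(x_n)$ is fixed by a whole line. \emph{All our actions of $\R^d$ are locally free.} For $d=1$ this means that there are no fixed points.

\begin{df}[\cite{BW} for $d=1$, \cite{BRV} in general]
An action of $\R^d$ is \textbf{expansive} if for each $\epsilon>0$ there is $\delta=\delta(\epsilon)>0$ with the following property. If $h:\R^d\to\R^d$ is continuous, $h(0)=0$, and $\dist(gx,h(g)y)\le\delta$ for all $g$, then $y\in B_\epsilon x$.
\end{df}

\subsection{Cross-sections}
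In case (II), a \textbf{cross-section} of \textbf{injectivity radius} $r>0$ is a compact set $S\subset X$ such that $x,gx\in S$ and $|g|<r$ imply $g=0$. Its \textbf{flow interior} $S^\circ$ consists of the $x\in S$ for which $B_\epsilon S$ is a neighborhood of $x$ for every $\epsilon>0$.

The map $(g,z)\mapsto gz$ embeds $\overline{B_{r/3}}\times S$ in $X$. Hence on a neighborhood in $X$ of any $x\in S^\circ$ there is a continuous $\R^d$-valued function $s$ with
\begin{equation}\label{eq:s}
s(x)=0\quad\text{and}\quad s(z)z\in S.
\end{equation}
It follows that $S^\circ$ is relatively open in $S$, and that $B_\epsilon U$ is open in $X$ for each relatively open $U\subset S^\circ$. Interiors and boundaries of subsets of a cross-section are always relative to that cross-section.

For a countable group, the only cross-section we use is $S=S^\circ=X$, with $r=1$.

\begin{lem}\label{lem:section}
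Let $S$ be a cross-section and $x_0\in S^\circ$. There are a cross-section $T$, containing $S$ as a clopen subset, and an open subset $K$ of $T$ with $x_0\in K$, $\overline K\subset T^\circ$ and $B_1K=X$.
\end{lem}

In case (I) take $T=K=X$. Case (II) is proved in the Appendix.

\subsection{The small boundary property}
A Borel set is \textbf{null} if every invariant probability measure gives it measure zero, and \textbf{full} if its complement is null. A closed subset $Z$ of a cross-section is \textbf{small} if $GZ$ is null.

\begin{df}
An action has the \textbf{small boundary property} if, for every cross-section $S$, every point of $S^\circ$ has arbitrarily small open neighborhoods in $S$ with small boundary.
\end{df}

For countable groups this is the usual notion. For $G=\R$ it is the small flow boundary property of \cite{Bur}. Put
\[
v_n(Z)=\sup_{x\in X}\sharp\{g\in B_n:gx\in Z\}.
\]
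We call $Z$ \textbf{thin} if $v_n(Z)\le n^{d-1}e^{C\sqrt{\log n}}$ for some $C$ and all $n\ge2$.

\begin{lem}\label{lem:thin}
A thin closed subset $Z$ of a cross-section is small.
\end{lem}
\begin{proof}
Let $\lambda$ be Haar measure and $\mu$ an invariant probability measure. Then
\[
\mu(B_1Z)\lambda(B_n)=\int\lambda\{g\in B_n:gx\in B_1Z\}\,d\mu(x)\le\lambda(B_1)v_{n+1}(Z)=o(n^d).
\]
So $\mu(B_1Z)=0$, and $GZ$ is a countable union of translates of $B_1Z$.
\end{proof}

\subsection{Symbolic extensions}
\begin{df}
An action of a countable group is \textbf{symbolic} if it is conjugate to a subshift over a finite alphabet. An action of $\R^d$ is \textbf{symbolic} if it is expansive and has a zero-dimensional cross-section $S=S^\circ$ meeting every orbit. A factor map $\pi:Y\to X$ is a \textbf{symbolic extension} if $Y$ is symbolic. It is \textbf{strongly isomorphic} if there is a full set $X_0\subset X$ such that $\pi$ is one-to-one on $\pi^{-1}X_0$.
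\end{df}

For $d=1$, a symbolic flow is the suspension of the first return map to $S$ under a continuous roof function. This map is expansive by \cite[Theorem 6]{BW} and acts on a zero-dimensional space, so it is a subshift. Thus the definition agrees with that of \cite{BW,Bur,GS}. For every $d$, the symbolic extension constructed below is a space of Delone sets whose points carry labels from a finite alphabet.

\section{Establishing the small boundary property}\label{sec:sbp}

\subsection{Notation and assumptions in force in Section \ref{sec:sbp}}
We fix an expansive action of a group of kind (I) or (II), and sets $K\subset T$ as in Lemma \ref{lem:section}. The injectivity radius of $T$ is denoted by $r$.

\subsection{Local maps of the cross-section}

A \textbf{move} $\sigma$ consists of an open set $D_\sigma\subset T$ and a continuous map $t_\sigma:D_\sigma\to B_4$ such that $\sigma x:=t_\sigma(x)x$ defines an injective map $D_\sigma\to T$.

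\begin{lem}\label{lem:moves}
There are a finite set $\Sigma$ of moves and open sets $K_\sigma\subset T$, with $\overline{K_\sigma}\subset D_\sigma$ and $\sigma K_\sigma\subset K$, such that the following holds. If $x\in T$, $|g|\le3$ and $gx\in K$, then $x\in K_\sigma$ and $t_\sigma(x)=g$ for some $\sigma\in\Sigma$.
\end{lem}
\begin{proof}
In case (I) take $\Sigma=B_4$ and $D_\sigma=K_\sigma=X$. In case (II), the set $P$ of pairs $(x,g)$ with $x\in T$, $|g|\le 3$ and $gx\in\overline K$ is compact. For $(x,g)\in P$ put $t(y)=g+s(gy)$, where $s$ is given by \eqref{eq:s} at $gx$. Restrict $t$ to a neighborhood $D$ of $x$ in $T$ on which $|t-g|<\min\{1,r/4\}$.

By the definition of $r$, the map $y\mapsto t(y)y$ is injective on $D$, and all pairs in $P$ close to $(x,g)$ lie on the graph of $t$. So $P$ is covered by the graphs of finitely many such functions $t_\sigma$ over open sets $W_\sigma$ with $\overline{W_\sigma}\subset D_\sigma$. Put $K_\sigma=W_\sigma\cap\sigma^{-1}K$.
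\end{proof}

A \textbf{word} is a composition $w=\sigma_j\cdots\sigma_1$ of moves from $\Sigma$, of length $|w|=j\ge0$. Its \textbf{initial parts} are the words $\sigma_i\cdots\sigma_1$, $0\le i\le j$. Where $w$ is defined, $wx=t_w(x)x$, where $t_w(x)$ is the product of the successive displacements. Thus $|t_w(x)|\le4|w|$. The word is \textbf{admissible} for $x$ if $\sigma_{i-1}\cdots\sigma_1x\in K_{\sigma_i}$ for all $i$. We use three facts.
\begin{itemize}
\item[(W1)] If $x\in T$ and $gx\in K$, then $g=t_w(x)$ for a word $w$ admissible for $x$ with $|w|\le|g|+1$.
\item[(W2)] $v_R(T)\le CR^d$ for $R\ge1$.
\item[(W3)] If $g\ne g'$ and $w$ is defined at $gx$ and at $g'x$, then $t_w(gx)g\ne t_w(g'x)g'$.
\end{itemize}
For (W1) in case (II), divide the segment from $0$ to $g$ into steps of length at most $1$. Since $B_1K=X$, each intermediate point is within distance $1$ of some $p$ with $px\in K$, and Lemma \ref{lem:moves} applies to the successive differences. Fact (W2) holds because the visits of an orbit to $T$ are $r$-separated. For (W3), equality would give $w(gx)=w(g'x)$. Then $gx=g'x$ by injectivity, so the two values of $t_w$ agree and $g=g'$.

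We now fix a small number $c>0$ and put $K_\sigma^+=\{x\in T:\dist(x,K_\sigma)\le3c\}$. We require the following.
\begin{itemize}
\item[(C1)] $K^+_\sigma\subset D_\sigma$ for all $\sigma\in\Sigma$.
\item[(C2)] Let $u\in K_\sigma^+$ and $\sigma u\in K_\tau$. Let $w$ be admissible for $u$, with $|w|\le9$ and $t_w(u)=t_{\tau\sigma}(u)$. If $v\in T$ and $\dist(u,v)\le c$, then $w$ and $\tau\sigma$ are defined at $v$, and $wv=\tau\sigma v$.
\item[(C3)] In case (I), $c$ is an expansive constant. In case (II), there is $\eta\in(0,r/4)$ such that for $z,z'\in T$ with $\dist(z,z')\le c$ we have
\begin{gather*}
\dist(gz,(g+u)z')\le\delta(r)\quad\text{if }|g|\le1,\ |u|\le\eta,\\
|t_\sigma(z)-t_\sigma(z')|\le\eta\quad\text{if }z\in K_\sigma.
\end{gather*}
\end{itemize}
These hold for all small $c$, by uniform continuity of the action, and of the moves on fixed compact neighborhoods of the sets $K_\sigma$. For (C2), note that $t_w(v)$ and $t_{\tau\sigma}(v)$ are then less than $r$ apart and both send $v$ to $T$, so they coincide.

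Let $w$ be admissible for $x$. We say that $y\in T$ \textbf{follows $x$ along $w$} if $w$ is defined at $y$ and $\dist(w'x,w'y)\le c$ for every initial part $w'$ of $w$.

\begin{lem}\label{lem:follow}
Let $x\in K$ and $y\in T$. Let $\Lambda\subset G$ satisfy $e\in\Lambda$, $B_1\Lambda=G$ and $\Lambda x\subset K$. Suppose that $y$ follows $x$ along every admissible word whose initial parts $w'$ all have $t_{w'}(x)\in\Lambda$. Then $y=x$.
\end{lem}
\begin{proof}
In case (I) we have $\Lambda=G$, and this is expansiveness. In case (II), let $\Gamma$ be the set of pairs $(t_w(x),t_w(y))$, where $w$ runs over the words in the statement. For $(p,q)\in\Gamma$ we have $qy\in T$ and $\dist(px,qy)\le c$. Call $(p,q),(p',q')\in\Gamma$ \emph{adjacent} if
\[
|p-p'|<2\quad\text{and}\quad|(q-p)-(q'-p')|\le\eta.
\]
Let $(p,q)\in\Gamma$ and $p'\in\Lambda$ with $|p-p'|<2$. By Lemma \ref{lem:moves} and (C3), $(p,q)$ is adjacent to some $(p',q')$. This $q'$ is unique, because $2\eta<r$. Since $3\eta<r$, adjacency is also transitive on triples whose first coordinates are pairwise less than $2$ apart.

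Take a copy of the ball $p+B_1$ for each $(p,q)\in\Gamma$, and glue adjacent copies along the overlap of the balls. By the preceding paragraph, the result is a covering space of $\R^d$. As $\R^d$ is simply connected, the covering has a section through the sheet $(0,0)$. This gives a function $q(\cdot)$ on $\Lambda$, with $q(0)=0$, such that $(p,q(p))$ and $(p',q(p'))$ are adjacent whenever $|p-p'|<2$.

Let $(\chi_p)_{p\in\Lambda}$ be a partition of unity subordinate to the balls $p+B_1$, with $\chi_0(0)=1$. Put $h(g)=g+\sum_p\chi_p(g)(q(p)-p)$. For $g\in p+B_1$ we have $h(g)=q(p)+(g-p)+u$ with $|u|\le\eta$. By (C3), $\dist(gx,h(g)y)\le\delta(r)$ for all $g$. Hence $y\in B_rx$, and so $y=x$.
\end{proof}

\subsection{Statement of the Main Theorem}\label{subsec:statement}

\begin{thm}\label{thm:main}
Let $A\subset V\subset K$, with $A$ compact and $V$ open in $T$. There is an open set $U\subset T$ with $A\subset U\subset\overline U\subset V$ whose boundary is thin.
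\end{thm}

Together with Lemmas \ref{lem:section} and \ref{lem:thin}, this gives Theorem A.

Here is an overview of the proof. We take $U=\{\varphi>0\}$, where $\varphi$ is a random Lipschitz function carrying independent noise at every scale. The probability that $\varphi$ nearly vanishes at $m$ given $2^{-k}$-separated points is exponentially small in $km$. By expansiveness, an orbit piece of radius comparable to $k$ is specified to the required precision by about $k^d$ symbols. A union bound therefore allows it only about $k^{d-1}$ separated zeros.

The difficulty is that the zeros need not be separated. Near a point with a nontrivial stabilizer, many elements of $G$ carry almost the same point, and they count as a single condition on $\varphi$. We show that if $M$ elements carry almost the same point, then the number of symbols needed also drops by a factor $M$ (Lemmas \ref{lem:count} and \ref{lem:pack}). The two factors cancel. This is where expansiveness gives more than finite entropy, and it lets us treat all stabilizers at once.

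Several ingredients are adapted from elsewhere. The metric is Fathi's \cite{Fat}, based on Frink's chain argument \cite{Fri}; Meyerovitch and Tsukamoto used it for $\Z^d$-actions in \cite{MT}. Lemma \ref{lem:count} uses a variant of Rauzy graphs. Lemma \ref{lem:pack} is modeled on Ruzsa's covering lemma \cite{Ruz}. Lemma \ref{lem:bumps} is the ball growing argument used for network decompositions (see \cite{LiS}). Weighing a random perturbation against covering numbers is the method of \cite{SYC}.

\subsection{A hyperbolic metric}

\begin{prop}\label{prop:metric}
There are a compatible metric $\rho$ on $T$ and an integer $a\ge1$ such that:
\begin{itemize}
\item[(H1)] If $x\in K_\sigma$ and $\rho(x,y),\rho(x,z)\le\frac14$, then $y,z\in D_\sigma$ and $\rho(\sigma y,\sigma z)\le2\rho(y,z)$.
\item[(H2)] If every word $w$ of length at most $ak$ admissible for $x$ is defined at $y$ and satisfies $\rho(wx,wy)\le\frac14$, then $\rho(x,y)\le2^{-k}$.
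\end{itemize}
\end{prop}
\begin{proof}
Let $\ell(x,y)$ be the supremum of the integers $k\ge0$ such that $y$ follows $x$ along all admissible words of length at most $k$. Put $\ell(x,y)=-1$ if $\dist(x,y)>c$.

\emph{Step 1: $\ell(x_n,y_n)\to\infty$ if and only if $\dist(x_n,y_n)\to0$.} The ``if'' part is uniform continuity. Conversely, suppose that $\ell(x_n,y_n)\to\infty$ and $(x_n,y_n)\to(x,y)$. The sets $K_\sigma$ are open, so a word admissible for $x$ is admissible for $x_n$ when $n$ is large. Using (C1), we get $\ell(x,y)=\infty$. Choose $\sigma$ with $x\in K_\sigma$. Lemma \ref{lem:follow}, applied to $\sigma x$ and $\sigma y$ with $\Lambda=\{g:g\sigma x\in K\}$, gives $\sigma x=\sigma y$. Hence $x=y$.

Fix an integer $L\ge9$ such that $\ell(u,v)\ge L$ implies $\dist(u,v)\le c/3$, and also implies $\dist(\sigma u,\sigma v)\le c$ whenever $u,v\in K^+_\sigma$.

\emph{Step 2: if $u,v\in K_\sigma^+$ and $\ell(u,v)\ge L$, then $\ell(\sigma u,\sigma v)\ge\ell(u,v)-8$.} Let $w\tau$, with $\tau\in\Sigma$, be admissible for $\sigma u$ and of length at most $\ell(u,v)-8$. By (W1) there is a word $w'$ admissible for $u$ with $|w'|\le9$ and $t_{w'}(u)=t_{\tau\sigma}(u)$. Then $ww'$ is admissible for $u$, and $v$ follows $u$ along it. By (C2), $w'v=\tau\sigma v$. So $\sigma v$ follows $\sigma u$ along $w\tau$.

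\emph{Step 3: chains.} Put $a=8L$ and $\kappa=2^{-1/8}$. The \emph{cost} of a pair $u,v\in T$ is $2^{-\max\{\ell(u,v),\ell(v,u)\}/a}$. The cost of a chain $u_0,\dots,u_j$ is the sum of the costs of its $j$ links. In a chain of cost at most $\kappa$, every link has $\ell\ge L$ in one of its two orientations. If such a chain lies in $K^+_\sigma$, then by Step 2 applying $\sigma$ multiplies its cost by at most $2^{1/L}$.

We claim that the ends of a chain of cost at most $\kappa$ are within $\dist$-distance $c$. We use induction on the number of links. Remove a link so that each of the two remaining subchains has cost at most $\kappa/2$. The ends of the removed link are within $c/3$. Let one of the subchains run from $u$ to $v$, and apply to it, move by move, a word of length at most $L$ admissible for $u$. As long as its cost is at most $\kappa$, the inductive hypothesis keeps all its points within $c$ of its first point, so the next move can be applied. Over $L$ moves the cost at most doubles, so it does stay at most $\kappa$. Therefore $\ell(u,v)\ge L$ and $\dist(u,v)\le c/3$. The claim follows from the triangle inequality.

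\emph{Step 4.} Let $\rho(x,y)$ be the minimum of $\kappa$ and the infimum of the costs of chains from $x$ to $y$. This is a pseudometric, and $\rho(x,y)\le2^{-\ell(x,y)/a}$. By Step 3, $\rho(x,y)<\kappa$ implies $\dist(x,y)\le c$. These two facts give (H2).

In the situation of (H1), $\dist(x,y)\le c$ and $\rho(y,z)\le\frac12<\kappa$. Every chain from $y$ to $z$ of cost less than $\kappa$ stays within $c$ of $y$, hence in $K_\sigma^+$. Applying $\sigma$ to such chains gives (H1). By (H1), $\rho(x,y)\le 2^{-k-2}$ implies $\ell(x,y)\ge k$. With Step 1, this shows that $\rho$ is a compatible metric.
\end{proof}

\emph{For the rest of Section \ref{sec:sbp}, distances in $T$ are measured by $\rho$.} Iterating (H1) gives:
\begin{itemize}
\item[(H3)] If $w$ is admissible for $x$ and $\rho(x,y)\le2^{-|w|-2}$, then $w$ is defined at $y$ and $\rho(wx,wy)\le2^{|w|}\rho(x,y)$.
\end{itemize}

\subsection{Orbit pieces with few distinct points}

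For $y\in T$ put
\[
O_R(y)=\{wy:\ w\text{ admissible for }y,\ |w|\le R\}.
\]
For integers $k,N\ge1$, let $Y(k,N)$ be the set of $y\in T$ for which $O_{ak}(y)$ has a $2^{-8ak}$-dense subset with at most $N$ elements. Here a subset is $\beta$-dense if every point is at distance at most $\beta$ from it. The bound in the next lemma does not depend on $k$.

\begin{lem}\label{lem:count}
There is $C_1$ such that each $Y(k,N)$ can be partitioned into at most $(2N)^{C_1N}$ sets of diameter at most $2^{-k}$.
\end{lem}
\begin{proof}
Put $R=ak$ and $\beta=2^{-8R}$, so that $10^R\beta\le\frac1{16}$. Fix, once and for all, a finite partition $\mathcal P$ of $T$ into sets of diameter at most $\frac1{16}$.

For $y\in Y(k,N)$ choose a list $v_0=y,v_1,\dots,v_N$, possibly with repetitions, which is $\beta$-dense in $O_R(y)$. The \emph{diagram} of $y$ records two things:
\begin{itemize}
\item for each $i$, the atom of $\mathcal P$ containing $v_i$;
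\item for each $i$ and $\sigma$, the index $j$ of a point $v_j$ nearest to $\sigma v_i$, provided $v_i\in D_\sigma$ and $\rho(\sigma v_i,v_j)\le5^R\beta$, and a blank otherwise.
\end{itemize}
There are at most $(|\mathcal P|(N+2)^{|\Sigma|})^{N+1}\le(2N)^{C_1N}$ diagrams.

Let $y,y'$ have the same diagram, with lists $(v_i)$ and $(v_i')$. Take a word of length at most $R$ admissible for $y$, and let $y_t$ be the image of $y$ under its first $t$ moves. We show by induction on $t$ that the corresponding image $y_t'$ of $y'$ is defined, and that for some index $i$
\begin{equation}\label{eq:track}
\rho(y_t,v_i)\le5^t\beta,\qquad\rho(y'_t,v'_i)\le(2^t-1)5^R\beta.
\end{equation}
For $t=0$ take $i=0$. Assume \eqref{eq:track}. Since $v_i$ and $v_i'$ lie in the same atom, the points $v_i,v_i',y_t'$ are all within $\frac3{16}$ of $y_t$. If $\sigma$ is the next move, then $y_t\in K_\sigma$, so (H1) applies to these points.

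The point $y_{t+1}\in O_R(y)$ is within $\beta$ of the list. So $\sigma v_i$ is within $2\cdot5^t\beta+\beta\le5^R\beta$ of the list, and the diagram records an index $j$ for $(i,\sigma)$. Then $\rho(y_{t+1},v_j)\le4\cdot5^t\beta+\beta\le5^{t+1}\beta$. The diagram of $y'$ records the same $j$, so
\[
\rho(y'_{t+1},v_j')\le2(2^t-1)5^R\beta+5^R\beta=(2^{t+1}-1)5^R\beta.
\]
This completes the induction. In particular $\rho(y_t,y_t')\le\frac3{16}$ for all $t$, and (H2) gives $\rho(y,y')\le2^{-k}$.
\end{proof}

By (W2), $O_{ak}(y)$ has at most $Ck^d$ elements for every $y$. Hence Lemma \ref{lem:count} gives:
\begin{equation}\label{eq:cover}
T\text{ has a }2^{-k}\text{-dense subset with at most }2^{Ck^{d+1}}\text{ elements.}
\end{equation}

\begin{lem}\label{lem:pack}
Let $x\in X$, and let $g_1,\dots,g_M\in B_n$ be distinct, with $g_ix\in T$ and $\rho(g_ix,g_1x)\le2^{-10ak}$ for all $i$. Then $g_1x\in Y(k,N)$ for some $N\le C(n+k)^d/M$.
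\end{lem}
\begin{proof}
Put $y=g_1x$, $R=ak$ and $\beta=2^{-8R}$. Let $w$ be admissible for $y$, with $|w|\le R$. By (H3), $w$ is defined at every $g_ix$, and $\rho(w(g_ix),wy)\le2^{-9R}\le\beta/2$. By (W3), the set
\[
Q_w=\{t_w(g_ix)g_i:\ 1\le i\le M\}\subset B_{n+4R}
\]
has exactly $M$ elements. Each of them sends $x$ to a point of $T$ within $\beta/2$ of $wy$. So $Q_w$ and $Q_{w'}$ are disjoint whenever $\rho(wy,w'y)>\beta$. By (W2), a subset of $O_R(y)$ with pairwise distances greater than $\beta$ has at most $C(n+4R)^d/M$ elements. A maximal such subset is $\beta$-dense.
\end{proof}

\subsection{Key Lemma}

The space $T$ may be infinite-dimensional, so a cover by small balls may have very large multiplicity. We first find bump functions whose overlaps grow only polynomially in $k$.

\begin{lem}\label{lem:bumps}
For all large $k$ there is a finite family $\mathcal F_k$ of functions $T\to[0,1]$ such that:
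\begin{enumerate}
\item at every point of $T$, some $\chi\in\mathcal F_k$ equals $1$;
\item each set $\{\chi>0\}$ has diameter less than $2^{-k-1}$;
\item if $|\xi_\chi|\le1$ for all $\chi$, then $\sum_\chi\xi_\chi\chi$ is bounded by $Ck^{d+1}$ and has Lipschitz constant at most $Ck^{d+1}4^k$.
\end{enumerate}
\end{lem}
\begin{proof}
Put $\theta=4^{-k}$. By \eqref{eq:cover} there is a $\theta$-dense set $E\subset T$ with $|E|\le2^q$, where $q\le Ck^{d+1}$ is an integer. We partition $E$ into clusters, in rounds.

At the start of a round, all points not yet in a cluster are declared available. Pick an available point $v$. Let $i\ge0$ be least such that the closed ball of radius $4\theta(i+1)$ about $v$ contains at most twice as many available points as the closed ball of radius $4\theta i$. Then $i\le q$. The available points of the smaller ball form a new cluster, and all points of the larger ball become unavailable. Repeat until no point is available.

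Clusters formed in the same round are more than $4\theta$ apart, and each round clusters at least half of the remaining points. So there are at most $q+1$ rounds. To a cluster $Q$ associate the function
\[
\chi_Q(x)=\max\{0,\min\{1,2-\rho(x,Q)/\theta\}\}.
\]
Then (1) holds. The set $\{\chi_Q>0\}$ has diameter at most $8\theta q+4\theta$, which gives (2) for large $k$. Within one round these sets are disjoint. So each round contributes to the sum in (3) a function bounded by $1$, with Lipschitz constant at most $2/\theta$.
\end{proof}

Let $\varphi_0:T\to\R$ be Lipschitz and let $k_0$ be large. Define
\begin{equation}\label{eq:phi}
\varphi=\varphi_0+\sum_{k\ge k_0}8^{-k}\sum_{\chi\in\mathcal F_k}\xi_{k,\chi}\,\chi,
\end{equation}
where the $\xi_{k,\chi}$ are independent and uniformly distributed on $[-1,1]$. By Lemma \ref{lem:bumps}(3), we may choose $k_0$ so that $\|\varphi-\varphi_0\|_\infty<1$ for all values of the coefficients. Moreover, the Lipschitz constant of $\varphi$ is bounded by a number $L_0$ independent of the coefficients.

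Suppose that $k\ge k_0$ and that $z_1,\dots,z_m\in T$ have pairwise distances at least $2^{-k-1}$. By Lemma \ref{lem:bumps}(1),(2), there are $\chi_1,\dots,\chi_m\in\mathcal F_k$ with $\chi_i(z_i)=1$ and $\chi_i(z_j)=0$ for $j\ne i$. Conditioning on all coefficients other than the $\xi_{k,\chi_i}$, we obtain, for every $\epsilon>0$,
\begin{equation}\label{eq:anti}
\mathbb P\big(|\varphi(z_i)|\le\epsilon\text{ for }1\le i\le m\big)\le(8^k\epsilon)^m.
\end{equation}

Put $\gamma=1/(2\log_2(|\Sigma|+1))\le\frac12$. There are at most $2^{k/2}$ words of length at most $\gamma k$.

\begin{lem}[Key Lemma]\label{lem:key}
Almost surely, the following holds for all sufficiently large $k$, uniformly in $N$, $m$ and $y$. Let $y\in Y(6k,N)$, and suppose that $O_{\gamma k}(y)$ contains $m\ge1$ zeros of $\varphi$ with pairwise distances greater than $2^{-k}$. Then
\[
km<2C_1N\log_2(2N).
\]
\end{lem}
\begin{proof}
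Fix $k\ge k_0$ and $m\ge1$. Let $N_*$ be the largest $N$ with $(2N)^{C_1N}\le2^{km/2}$; if there is none, the inequality holds for all $N$. By Lemma \ref{lem:count}, partition $Y(6k,N_*)$ into at most $2^{km/2}$ sets of diameter at most $2^{-6k}$, and choose a point in each. These choices do not depend on $\varphi$.

Suppose that the conclusion fails for $k$ and $m$. Then $N\le N_*$, so $y\in Y(6k,N_*)$. Let $p$ be the chosen point in the set containing $y$. Write the zeros as $w_1y,\dots,w_my$, where the $w_i$ are admissible for $y$ and $|w_i|\le\gamma k$. By (H3), the points $z_i=w_ip$ are defined, and $\rho(z_i,w_iy)\le2^{-5k}$. So the $z_i$ have pairwise distances at least $2^{-k-1}$, and $|\varphi(z_i)|\le L_02^{-5k}$ for all $i$.

For a fixed tuple $(p,w_1,\dots,w_m)$ whose points $z_i$ are defined and so separated, \eqref{eq:anti} bounds the probability of these inequalities by $(L_04^{-k})^m$. There are at most $2^{km/2}\cdot2^{km/2}$ tuples. Hence failure for $k$ and $m$ is contained in an event of probability at most $(L_02^{-k})^m$. The sum of these bounds over all $m\ge1$ and all large $k$ is finite, and the Borel--Cantelli lemma applies.
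\end{proof}

\subsection{Proof of the Main Theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose a Lipschitz function $\varphi_0$ equal to $1$ on $A$ and to $-1$ outside a compact subset of $V$. Fix a function $\varphi$ as in \eqref{eq:phi} for which Lemma \ref{lem:key} holds. Put $U=\{\varphi>0\}$ and $Z=\{\varphi=0\}$. Then $A\subset U\subset\overline U\subset V$ and $\partial U\subset Z\subset K$. We show that $Z$ is thin.

By (W2) it suffices to consider large $n$. Let $x\in X$, and suppose that $E=\{g\in B_n:gx\in Z\}$ is not empty. Define
\[
M(k)=\max_{g\in E}\ \sharp\{g'\in E:\ \rho(g'x,gx)\le2^{-k}\}.
\]
The function $M$ is non-increasing, and $1\le M(k)\le Cn^d$ by (W2).

Put $b=60a$ and $J=\lceil\sqrt{\log n}\,\rceil$. Consider the scales $\lceil(2n+1)/\gamma\rceil\, b^j$, $0\le j<J$. By the pigeonhole principle, one of them, which we call $k$, satisfies
\begin{equation}\label{eq:pigeon}
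M(k)\le(Cn^d)^{1/J}M(bk).
\end{equation}

Let $g_1\in E$ attain the maximum defining $M(bk)$, and put $y=g_1x$. Lemma \ref{lem:pack}, with $6k$ in place of $k$, shows that
\[
y\in Y(6k,N)\quad\text{for some}\quad N\le Ck^d/M(bk).
\]

Next, choose a maximal subset of $E$ whose points $gx$ have pairwise distances greater than $2^{-k}$. It has $m\ge|E|/M(k)$ elements. For $g\in E$ we have $gx=(gg_1^{-1})y\in K$ and $|gg_1^{-1}|<2n$. By (W1), $gx\in O_{2n+1}(y)\subset O_{\gamma k}(y)$. Since $k\ge n$ is large, Lemma \ref{lem:key} gives $km\le CN\log(2N)$. Therefore
\[
|E|\le mM(k)\le Ck^{d-1}\log k\cdot\frac{M(k)}{M(bk)}.
\]
Finally use \eqref{eq:pigeon} and $k\le Cnb^J$. The factors $b^{J(d-1)}$, $\log k$ and $(Cn^d)^{1/J}$ are all at most $e^{C\sqrt{\log n}}$. So $|E|\le n^{d-1}e^{C\sqrt{\log n}}$, with $C$ independent of $x$ and $n$.
\end{proof}

\begin{ex}[The exponent is optimal]\label{ex:sharp}
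Let $d\ge2$ and $X=(\T^2)^{\Z^{d-1}}$. Let $\Z^{d-1}$ act by shifts, and let one more generator act by a hyperbolic toral automorphism in every coordinate. This $\Z^d$-action is expansive. Fix $p\in\T^2\setminus\{0\}$, and let $U$ be an open neighborhood of $0\in X$ with $\overline U\subset\{x:x_0\ne p\}$. We claim that $v_n(\partial U)\ge\epsilon n^{d-1}$ for some $\epsilon>0$.

There is a finite set $W\subset\Z^{d-1}$, containing $0$, such that $x|_W=0$ implies $x\in U$. Choose a finite index subgroup $H\subset\Z^{d-1}$ with $H\cap W=\{0\}$, and a path $\alpha:[0,1]\to\T^2$ from $0$ to $p$. For $t\in[0,1]^{H\cap B_n}$, let $x(t)$ have coordinate $\alpha(t_v)$ at $v\in H\cap B_n$ and $0$ elsewhere.

The function $f=\dist(\cdot,X\setminus U)-\dist(\cdot,U)$ vanishes exactly on $\partial U$. Its value at the shift of $x(t)$ by $v$ is positive when $t_v=0$ and negative when $t_v=1$. By the Poincar\'e--Miranda theorem, there is a $t$ for which all these shifts lie in $\partial U$.
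\end{ex}

\section{Expansive actions have strongly isomorphic symbolic extensions}\label{sec:ext}

\subsection{Covers with small boundaries}
We now fix an action as in Theorem B. If $G=\R^d$, we keep $T,K,r,c$ from Section \ref{sec:sbp}. If $G$ is countable, we put $T=K=X$ and $B_1=\{e\}$, and $c$ is an expansive constant.

\begin{lem}\label{lem:cover}
There are open subsets $U_1,\dots,U_q$ of $T$, of diameter at most $c$ and with small boundaries, such that $\overline{U_i}\subset K$ and $B_1(U_1\cup\dots\cup U_q)=X$.
\end{lem}
\begin{proof}
For $\R^d$ this follows from Theorem \ref{thm:main} and compactness. Let $G$ be countable. By compactness there is a finite set $F\subset G$ such that $\max_{g\in F}\dist(gx,gy)\le c$ implies $\dist(x,y)<c/2$. Let $H$ be the subgroup generated by $F$. Write $x\sim y$ if $\dist(hx,hy)\le c$ for all $h\in H$. In that case $\dist(hx,hy)<c/2$ for all $h\in H$. So $\sim$ is a closed $H$-invariant equivalence relation, and $X'=X/{\sim}$ is compact and metrizable.

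Fix a metric on $X'$. By compactness there is $\delta>0$ such that points of $X$ whose classes are within $\delta$ are within $c$. Thus $\delta$ is an expansive constant for the action of $H$ on $X'$. If $H$ is finite, so is $X'$. Otherwise Theorem A applies to this action. In both cases $X'$ has a finite open cover by sets of diameter at most $\delta$ whose boundaries are null for $H$. Their preimages in $X$ are as required, because $G$-invariant measures project to $H$-invariant measures.
\end{proof}

\subsection{The construction}
We code points by their visits to the sets $U_i$, in the manner of Bowen and Walters. Put
\[
X_0=X\setminus G(\partial U_1\cup\dots\cup\partial U_q).
\]
This set is invariant and full. It is also dense, by the Baire category theorem, since each $\partial U_i$ is nowhere dense in $T$. (For $\R^d$, use that $\overline{B_{r/3}}\times T$ embeds in $X$.)

Let $\mathcal C$ be the compact metrizable space of closed subsets of $G\times\{1,\dots,q\}$, with the Fell topology. An element $h\in G$ acts on it by $(g,i)\mapsto(gh^{-1},i)$. For countable $G$ this is the full shift on $2^q$ symbols. Define
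\[
\omega(x)=\{(g,i):gx\in U_i\},\qquad\overline\omega(x)=\{(g,i):gx\in\overline{U_i}\}.
\]
Let $Y\subset X\times\mathcal C$ be the closure of $\{(x,\omega(x)):x\in X_0\}$, and let $\pi:Y\to X$ be the projection. Since $X_0$ is dense and invariant, $\pi$ is a factor map.

\begin{lem}\label{lem:strong}
Every $(x,\omega)\in Y$ satisfies $\omega(x)\subset\omega\subset\overline\omega(x)$. The map $\pi$ is strongly isomorphic, and $(x,\omega)\mapsto\omega$ is injective on $Y$.
\end{lem}
\begin{proof}
Let $(x_n,\omega(x_n))\to(x,\omega)$. The inclusion $\omega\subset\overline\omega(x)$ is clear. If $gx\in U_i$, then there are $g_n\to g$ with $g_nx_n\in U_i$ for large $n$; for $\R^d$ this follows from \eqref{eq:s}. So $(g,i)\in\omega$. For $x\in X_0$ we have $\omega(x)=\overline\omega(x)$, so $\pi$ is one-to-one over $X_0$.

Suppose that $(x,\omega),(x',\omega)\in Y$, and let $\Lambda$ be the projection of $\omega$ to $G$. Then $B_1\Lambda=G$. For $p\in\Lambda$, the points $px$ and $px'$ lie in a common $\overline{U_i}$, so they are within $c$. For countable $G$ this gives $x=x'$. For $\R^d$, (C3) gives $\dist(gx,gx')\le\delta(r)$ for all $g$, so $x'\in B_rx$. Since $px,px'\in T$ for $p\in\Lambda$, again $x=x'$.
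\end{proof}

\begin{lem}\label{lem:symbolic}
For $G=\R^d$, the action on $Y$ is symbolic.
\end{lem}
\begin{proof}
The action is locally free, because it extends a locally free action. For $y=(x,\omega)$ put $\lab(y)=\{i:(0,i)\in\omega\}$.

We first show that $\lab$ is locally constant on the compact set $\pi^{-1}T$. Let $y_n=(x_n,\omega_n)\to y$ in this set. If $i\in\lab(y_n)$ infinitely often, then $i\in\lab(y)$. If $i\in\lab(y)$, there are $(g_n,i)\in\omega_n$ with $g_n\to0$. As $x_n$ and $g_nx_n$ both lie in $T$, we have $g_n=0$ for large $n$.

Therefore $S=\{y\in Y:\lab(y)\ne\emptyset\}\subset\pi^{-1}T$ is a cross-section, and it meets every orbit. The definition of the Fell topology gives $S=S^\circ$. Note also that $y\in Y$ is determined by $\pi(y)$ and by the sets $\lab(gy)$ with $g\pi(y)\in T$.

\emph{$S$ is zero-dimensional.} Let $Q\subset S$ be connected, let $(x,\omega)\in Q$, and let $\Lambda$ be the projection of $\omega$ to $\R^d$. The function $\lab$ is constant on $Q$, so $\pi(Q)$ lies in some $\overline{U_i}$ and has diameter at most $c$.

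Let $\sigma$ be a move with $x\in K_\sigma$ and $t_\sigma(x)\in\Lambda$. By (C1), $\pi(Q)\subset D_\sigma$. The set $\{t_\sigma(\pi y)y:y\in Q\}$ is a connected subset of $\pi^{-1}T$ which meets $S$, so it lies in $S$. Repeating this argument, we see that every point of $\pi(Q)$ follows $x$ along all the words in Lemma \ref{lem:follow}. Hence $\pi(Q)=\{x\}$. For $gx\in T$, the function $y\mapsto\lab(gy)$ is then constant on $Q$. So $Q$ is a single point.

\emph{The action on $Y$ is expansive.} Fix a metric $\dist_Y$ on $Y$, and $\delta_1>0$ such that points of $\pi^{-1}T$ within $2\delta_1$ have the same value of $\lab$. Let $\epsilon\in(0,r_0)$ be so small that $\dist_Y(y,uy)\le\delta_1$ for all $y\in Y$ and $|u|\le\epsilon$. Choose $\delta_2\in(0,\delta_1]$ so that $\dist_Y(y,y')\le\delta_2$ implies
\[
\dist(\pi y,\pi y')<\min\Big\{\delta(\epsilon),\ \min_{z\in X,\,|u|=\epsilon}\dist(z,uz)\Big\}.
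\]

Suppose that $h$ is continuous, $h(0)=0$, and $\dist_Y(gy,h(g)y')\le\delta_2$ for all $g$. Put $x=\pi y$. Then $\pi y'=ux$ with $|u|<\epsilon$, so $y''=(-u)y'$ lies over $x$. By the choice of $\delta_2$, the continuous function $g\mapsto|h(g)+u-g|$ never equals $\epsilon$. It is less than $\epsilon$ at $g=0$, and hence everywhere. It follows that $\dist_Y(gy,gy'')\le2\delta_1$ for all $g$. So $\lab(gy)=\lab(gy'')$ whenever $gx\in T$. Thus $y''=y$ and $y'=uy$.
\end{proof}

\subsection{The question of Bowen and Walters in higher rank}

\begin{proof}[Proof of Theorem B]
By Lemma \ref{lem:strong}, $\pi$ is strongly isomorphic. For countable $G$, the same lemma shows that $Y$ is conjugate to a subshift. For $\R^d$, $Y$ is symbolic by Lemma \ref{lem:symbolic}.

The small boundary property for $\R^d$ is part of Theorem A. For countable $G$, fix $x\in X$, and for each $g$ choose $i(g)$ with $gx\in U_{i(g)}$. By expansiveness and compactness, the finite intersections of the sets $g^{-1}U_{i(g)}$ form a neighborhood base at $x$. Their boundaries are small.
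\end{proof}

\begin{rem}
For groups of kind (I) or (II), the sets $\partial U_i$ can be taken thin. By Lemma \ref{lem:strong}, the codes of any given point, including a point outside $X_0$, then show at most $\exp(n^{d-1+o(1)})$ different patterns on $B_n$.
\end{rem}

\subsection{Applications}
In this subsection $G$ is a countably infinite group whose finitely generated subgroups are virtually nilpotent. An action has the \textbf{marker property} if for each finite $F\subset G\setminus\{e\}$ there is an open set $U$ with $GU=X$ and $U\cap gU=\emptyset$ for all $g\in F$.

\begin{cor}\label{cor:marker}
Every free expansive action of $G$ has the marker property. Every free expansive $\Z^d$-action embeds in the shift on $[0,1]^{\Z^d}$.
\end{cor}
\begin{proof}
The first statement follows from the small boundary property by a standard greedy construction. We may assume that $F=F^{-1}$. Put $F'=F\cup\{e\}$. Cover $X$ by open sets $V_1,\dots,V_p$ with small boundaries and with $V_j\cap gV_j=\emptyset$ for $g\in F$. Set
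\[
W_0=\emptyset,\qquad W_j=W_{j-1}\cup\big(V_j\setminus F'\overline{W_{j-1}}\big),\qquad U=W_p.
\]
Then $U\cap gU=\emptyset$ for $g\in F$, the boundary of $U$ is small, and $F'\overline U=X$. So the closed invariant set $X\setminus GU$ lies in the null set $F'\partial U$. Since $G$ is amenable, it is empty.

An expansive $\Z^d$-action has finite entropy, and hence mean dimension zero. By \cite{GQT}, a $\Z^d$-action with the marker property and mean dimension less than $1/2$ embeds in $[0,1]^{\Z^d}$.
\end{proof}

Let $f\in\Z G$ be invertible in $\ell^1(G)$. The shift action on $X_f=\{x\in\T^G:xf^*=0\}$ is expansive. The formula $\xi(v)=v(f^*)^{-1}\bmod1$ defines a factor map onto $X_f$ from the full shift $\{v\in\Z^G:\|v\|_\infty\le\|f\|_1\}$ (see \cite{DS,LS}). Following work of Einsiedler and Schmidt \cite{ES} on $\Z^d$, Lind and Schmidt \cite[Problem 6.6]{LS} asked, for the Heisenberg group, when this cover can be pruned to one that is (a) sofic, (b) of equal entropy, or (c) one-to-one almost everywhere. Parts (b) and (c) need no further condition.

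\begin{cor}\label{cor:alg}
The full shift above contains a subshift $V$ such that $\xi|_V:V\to X_f$ is a strongly isomorphic extension.
\end{cor}
\begin{proof}
By Theorem B and compactness, there is an open set $U$ with small boundary such that
\[
\{x:x_e\in[-\tfrac18,\tfrac18]\}\subset U\subset\{x:x_e\in(-\tfrac14,\tfrac14)\}.
\]
Let $\theta(x)$ be the lift of $x_e$ to $(-\frac14,\frac14)$ if $x\in U$, and to $(0,1)$ otherwise. The function $\theta$ is continuous off $\partial U$. Put $\tilde x_g=\theta(g^{-1}x)$ and $v(x)=\tilde xf^*$. Then $v$ is an equivariant map into the full shift, and $\xi(v(x))=x$. Moreover, $v$ is continuous at every point of the full dense set $X_0=X_f\setminus G\partial U$.

Let $V$ be the closure of $v(X_0)$. Then $\xi(V)=X_f$. If $v(x_n)\to v'$ and $\xi(v')=x\in X_0$, then $x_n\to x$, and so $v'=v(x)$.
\end{proof}

\begin{rem}
Two questions remain. We do not know whether the factor $e^{C\sqrt{\log n}}$ in Theorem A can be replaced by a constant, as it can in rank one. We also do not know whether Theorem B holds for every countable amenable group. Our proof uses polynomial growth in \eqref{eq:cover}, in Lemma \ref{lem:pack} and in the choice of scale \eqref{eq:pigeon}.
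\end{rem}

\section{Appendix}\label{sec:app}

\subsection{Existence of cross-sections}
We prove Lemma \ref{lem:section} for $\R^d$. The first step is an averaging argument in the spirit of Whitney \cite{Whi}. The second follows \cite[Lemma 7]{BW}.

\begin{proof}[Proof of Lemma \ref{lem:section}]
\emph{Every $x\in X$ lies in the flow interior of a cross-section.} By compactness there is $\delta>0$ such that $|g|\le r_0$ and $\dist(gz,z)\le\delta$ imply $|g|<r_0/8$. Let $f\ge0$ be continuous, with $f(x)>0$ and with support of diameter at most $\delta$. On the open set $V=\{f>0\}$ define
\[
\zeta(z)=\int_{B_{r_0/2}}g\,f(gz)\,dg\Big/\int_{B_{r_0/2}}f(gz)\,dg.
\]
The function $\zeta$ is continuous, and $|\zeta|<r_0/8$. If $z,uz\in V$ and $|u|\le r_0$, then $|u|<r_0/8$, and a change of variables gives $\zeta(uz)=\zeta(z)-u$.

Let $W\subset V$ be a compact neighborhood of $x$, and put $S'=\{\zeta(z)z:z\in W\}$. Suppose that $g\in B_{r_0/2}$ sends $\zeta(z)z$ to $\zeta(z')z'$, where $z,z'\in W$. Then $z'=uz$ with $u=g+\zeta(z)-\zeta(z')$. The identity $\zeta(z')=\zeta(z)-u$ forces $g=0$. So $S'$ is a cross-section. By continuity of $\zeta$, its translate by $-\zeta(x)$ contains $x$ in its flow interior.

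\emph{Making the pieces disjoint.} By compactness there are cross-sections $S_1,\dots,S_p$, of a common injectivity radius $r'<1$, and compact sets $A_j\subset S_j^\circ$ with $X=\bigcup_jB_{1/2}A_j$. Put $T_0=S$, and suppose that a cross-section $T_{j-1}$ has been defined.

For $z\in A_j$, only finitely many $g\in B_{r'/2}$ send $z$ into $T_{j-1}$. So there are a nonempty open set $I_z\subset B_{r'/2}$ and a compact neighborhood $W_z\subset S_j^\circ$ of $z$ in $S_j$ with $I_zW_z\cap T_{j-1}=\emptyset$. Cover $A_j$ by the interiors of finitely many $W_z$, and choose distinct elements $g_z\in I_z$. The cross-sections $g_zW_z$ are disjoint from each other and from $T_{j-1}$. Let $T_j$ be the union of $T_{j-1}$ with these sets. A finite union of disjoint cross-sections is a cross-section, by compactness.

The cross-section $T=T_p$ contains $S$ as a clopen subset, and $B_1T^\circ=X$. The sets $B_1K$, where $K$ is open in $T$ with $x_0\in K$ and $\overline K\subset T^\circ$, form a directed open cover of $X$. Hence one of them equals $X$.
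\end{proof}

\end{document}
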